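# The diffusion constant of a square droplet under low-temperature Kawasaki dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gois and Landim proved that an $n\times n$ droplet of the Ising lattice gas converges to Brownian motion as the inverse temperature $\beta$ diverges. The order of their time scale $\theta_\beta$ was left open. We prove that $\theta_\beta\sim\kappa ne^{2\beta}$ with an explicit constant $\kappa=0.0840\ldots$, and we identify the limiting motion on the lattice scale. We also prove the invariance principle at every diverging spatial scale and in a much larger range of parameters, including tori of side $e^{(1-\varepsilon)\beta}$.

## 1. Introduction

Let $\mathbb T=(\mathbb Z/(2L+1)\mathbb Z)^2$ with $L>2n$. A configuration $\eta$ is a set of $n^2$ occupied sites. Its energy $\mathbb H(\eta)$ is minus the number of occupied nearest-neighbour pairs. A particle jumps to a vacant neighbouring site at rate $e^{-\beta[\Delta\mathbb H]_+}$. The ground states are the $n\times n$ squares, $\Gamma=\{\eta^x=\eta^0+x:x\in\mathbb T\}$. The process $\eta_t$ starts at $\eta^0$, and positions are measured from the centre of $\eta^0$.

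The trace of $\eta_t$ on $\Gamma$ is a random walk with jump rates $r(x)$, $x\in\{-L,\dots,L\}^2\setminus\{0\}$. Let $X$ be the walk on $\mathbb Z^2$ with these rates, and put
$$\theta_\beta^{-1}=\sum_x|x|^2r(x).$$
Let $Z_t$ be the centre of mass of the largest cluster of $\eta_t$, lifted to $\mathbb R^2$ by adding up shortest increments. On configurations of high energy, where this is ambiguous, any convention may be used. The parameters $n$, $L$ and the spatial scale $\ell\in[1,L]$ may depend on $\beta$. All limits are as $\beta\to\infty$.

### Previous results

For fixed $n$ and $L$, Beltrán and Landim [1] proved that the trace, speeded up by $e^{2\beta}$, converges to a Markov chain.

Gois and Landim [4, Theorems 1.1 and 1.3] proved that $X(t\ell^2\theta_\beta)/\ell$ converges to Brownian motion if $\ell\to\infty$ and
$$\ell L\theta_\beta e^{-2\beta}\Big(Le^{-\beta/2}+\sqrt{n^{11}e^{-\beta}+n^8Le^{-\beta/2}}\Big)\to0,\qquad \ell(\ell+n)\theta_\beta e^{-2\beta}e^{-\delta\ell/n}\to0\quad\forall\delta>0.\tag{1}$$
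Under further conditions they proved the same for the centre of mass. For the time scale they obtained, under growth conditions,
$$c\max(nL^{-2},n^{-2})\,e^{2\beta}\le\theta_\beta\le Cn^2e^{2\beta}.$$
They predicted an order between $ne^{2\beta}$ and $n^2e^{2\beta}$, left the exact asymptotics open, and expected the second condition in (1) to be removable [4, Remarks 1.4 and 1.5]. I know of no later improvement. Kim [6] treats a different regime, in which the ground states are strips.

### New results

Define
$$B_m=1+m(m+1)+\binom{m+2}4,\qquad S=\sum_{m\ge1}\frac1{B_m}=0.5841\ldots,\qquad \kappa=\frac{S(1+S)}{4(1+3S)}=0.0840\ldots$$
For $k\in[-\pi,\pi]^2$ put $\sigma_j=\sin^2(k_j/2)$, $\sigma=\sigma_1+\sigma_2$, and
$$\Psi(k)=4\sigma\Big[\frac1S+\sum_{j=1}^2\frac{1-\sigma_j}{(1+S)(1+\sigma_j)+S\sigma}\Big].$$
Then $\Psi(k)\asymp|k|^2$ and $\Psi(k)=|k|^2/(4\kappa)+O(|k|^4)$. We assume one of the following two conditions.

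- **(A)** $\ell^2n^9e^{-\beta}\to0$ and $\ell nLe^{-\beta}\to0$.
- **(B)** $\limsup\beta^{-1}\log L<1$ and $\limsup n/\beta^2<3/(8\pi^2)$, with no restriction on $\ell$.

**Theorem 1.** *Let $n\to\infty$, assume (A) or (B), and put $\tau=\kappa ne^{2\beta}$.*

*(a) We have $\sum_{x\ne0}|ne^{2\beta}r(x)-r_\infty(x)|\to0$, where*
$$r_\infty(x)=-\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\Psi(k)\cos(k\cdot x)\,dk.$$
*These rates decay exponentially. In particular, $X(tne^{2\beta})$ converges to the random walk with characteristic function $e^{-t\Psi(k)}$.*

*(b) If $\ell\to\infty$, then $X(t\ell^2\tau)/\ell$ and $Z_{t\ell^2\tau}/\ell$ converge in the Skorokhod topology to planar Brownian motion with covariance $\frac t2\mathrm{Id}$. The fraction of $[0,t\ell^2\tau]$ spent outside $\Gamma$ tends to $0$ in probability.*

*(c) If (B) holds, or (A) holds with $\ell=L$, then $\theta_\beta/\tau\to1$.*

**Theorem 2.** *Let $n\ge n_0$ be fixed, let $L\to\infty$, and assume (A) or (B). Then (b) and (c) hold for a time scale $\tau\asymp e^{2\beta}$. The constant $n_0$ is absolute under (A), and depends only on $\limsup\beta^{-1}\log L$ under (B).*

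With $\theta_\beta\asymp ne^{2\beta}$, condition (1) forces $\ell^4L^6n^{20}e^{-\beta}\to0$. This is much stronger than (A) with $\ell=L$. The extreme ranges of the individual parameters compare as follows.

| | Gois–Landim | This paper |
|---|---|---|
| spatial scale | $\ell\gg n\log n$ | any $\ell\to\infty$, and $\ell=1$ |
| droplet size | $n\ll e^{\beta/30}$ | $n\ll e^{\beta/9}$ |
| macroscopic motion ($\ell=L$) | $L\ll e^{\beta/10}$ | $L\le e^{(1-\varepsilon)\beta}$ |

Beyond either constant in (B), the squares have vanishing Gibbs probability. If $Le^{-\beta}\to\infty$, they are outweighed by the configurations with one detached particle. If $\liminf n/\beta^2>3/(8\pi^2)$, remove four Young diagrams of sizes $n/4+O(1)$ and total size $n$ from the corners of an $(n+1)\times n$ rectangle. By the Hardy–Ramanujan asymptotics this gives $\exp((2\pi\sqrt{2/3}+o(1))\sqrt n)\gg e^\beta$ configurations one energy unit above the minimum. I do not claim that (A) is optimal.

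**Method and credit.** We compute the Fourier symbol of $X$ by a variational principle for Bloch waves, a standard device in periodic homogenization. The main point is that the resistance to motion is concentrated where a new side of the droplet has boundedly many particles, and this part can be solved exactly.

The low-energy landscape in Section 3 is essentially that of [1, 4]; we reprove it in the form we need. The sliding moves go back to [5, 2]. Excited droplets are counted by partitions in the physics paper [7].

Throughout, $n$ and $\beta$ are large and $q=e^{-\beta}$. **Configurations and edges are counted up to translation.**

## 2. Waves and the limiting network

Let $E=\mathbb H-\min\mathbb H$. An *edge* $e=\{\eta,\xi\}$ is a pair of configurations differing by one jump. Its conductance is $\mathsf c(e)=q^{\max(E(\eta),E(\xi))}$. Put
$$\mathcal D(f)=\frac1{|\mathbb T|}\sum_e\mathsf c(e)|\nabla f(e)|^2,\qquad w(\mathcal B)=\frac1{|\mathbb T|}\sum_{\eta\in\mathcal B}q^{E(\eta)}.$$
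Frequencies $k$ range over $\frac{2\pi}{2L+1}\mathbb Z^2\cap[-\pi,\pi]^2$. A *$k$-wave* is a function with $f(\eta+x)=e^{ik\cdot x}f(\eta)$ and $f(\eta^0)=1$. Let
$$\psi(k)=\sum_xr(x)(1-\cos k\cdot x).$$
Let $h_k$ be the harmonic extension of $\eta^x\mapsto e^{ik\cdot x}$ from $\Gamma$. It is a $k$-wave, and the generator applied to it equals $-\psi(k)h_k$ on $\Gamma$. Summation by parts gives, for every $k$-wave $f$,
$$\mathcal D(h_k)=\psi(k),\qquad \mathcal D(f)=\psi(k)+\mathcal D(f-h_k).\tag{2}$$

A *core* is an $n\times n$ square or an *oblong*, that is, a rectangle with sides $n-1$ and $n+1$. A *frame* is a rectangle with sides $n,n+1$ or $n-1,n+2$. Equivalently, it is a core with one line added along a side. Up to translation there are four frames and twelve pairs $K\subset R$ of a core and a frame.

For $m\ge1$ put $B^K_m=B_m$ if $K$ is a square and $B_m^K=B_{m-1}$ if $K$ is an oblong. Then $S_K=\sum_{m\ge1}1/B^K_m$ equals $S$ or $1+S$ respectively. For a $k$-wave $g$ defined on cores and frames, set
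$$\mathcal N(g)=\sum_{K\subset R}\frac2{S_K}|g_K-g_R|^2,$$
the sum being over the twelve pairs.

**Lemma 3.** *The minimum of $\mathcal N$ is $\Psi(k)$. The minimizer satisfies $|g_V-e^{ik\cdot\mathrm{centre}(V)}|\le C|k|$ for every core or frame $V$.*

*Proof.* Write $g_V$ as $e^{ik\cdot\mathrm{centre}(V)}$ times an amplitude. Let $1,z,y,u$ be the amplitudes of the rectangles $n\times n$, $(n+1)\times n$, $(n+1)\times(n-1)$ and $(n+2)\times(n-1)$. With $c_j=\cos(k_j/2)$, the six pairs formed by these rectangles contribute
$$\frac4S\big(\sigma_1+|c_1-z|^2\big)+\frac4{1+S}\big(\sigma|y|^2+|c_2y-z|^2+|c_1y-u|^2\big).$$
The minimum of the second bracket over $u,y$ is $\sigma|z|^2/(1+\sigma_1)$. Minimizing over $z$ then gives
$$\frac{4\sigma_1}S+\frac{4\sigma(1-\sigma_1)}{(1+S)(1+\sigma_1)+S\sigma}.$$
The six rotated pairs give the same expression with $\sigma_2$, and the sum is $\Psi(k)$. The last claim holds because $\Psi(k)\le C|k|^2$ and every $V$ is at most three steps from a square. ∎

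## 3. Geometry

Let $p(\eta)$ be half the number of bonds with exactly one occupied end, so that $E=p-2n$.

Suppose $E\le n$. Then no row or column is full. Indeed, a full row would meet more than $3n$ columns that are not full, and each contributes at least $1$ to $p$. Hence $p$ is the number of *runs*, the maximal horizontal or vertical occupied segments. Some row and some column are empty, so we may regard $\eta$ as a subset of $\mathbb Z^2$.

A *gap* is the vacant segment between two consecutive runs of a line. The *box* of a set is the smallest rectangle containing it. A cluster $P$ with an $a\times b$ box satisfies
$$p(P)=a+b+\#\{\text{gaps of }P\}\ge2\sqrt{|P|}.$$
A particle that jumps out of the box of its cluster is adjacent to no other particle of that cluster. Therefore:
$$\text{two connected sets of size at least 2 that differ by one jump have the same box.}\tag{3}$$

**Lemma 4.** *Fix $J$ and let $n\ge n_0(J)$. If $E(\eta)\le J$, the largest cluster $P$ has at least $n^2-J^2$ particles, and $p(P)=2n+i$ with $i\ge0$. If there are $\nu$ other clusters, then $i+2\nu\le E(\eta)$.*

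*Proof.* Let $N_0\ge N_1\ge\cdots$ be the cluster sizes. Then $n+J/2\ge\sum_j\sqrt{N_j}\ge n^2/\sqrt{N_0}$. So $\sqrt{N_0}\ge n-J/2$, and $\sum_{j\ge1}\sqrt{N_j}\le J$. Hence $N_0\ge n^2-J^2$ and $p(P)>2n-1$. Every other cluster has $p\ge2$. ∎

Let $\phi(\eta)$ be the centre of the box of $P$. On $\{E\le J\}$ one jump changes $P$ at $O_J(1)$ sites. The projections of $P$ on the axes are intervals, so the jump changes $\phi$ by $O_J(1)$. The box has $O_J(n)$ vacancies, so $\phi$ is within $O_J(1)$ of the centre of mass of $P$.

By Lemma 4, a disconnected configuration with $E\le2$ consists of one isolated particle together with either a square minus a corner or a full oblong.

Let $\mathcal V$ be the set of configurations joined to $\Gamma$ by a path in $\{E\le2\}$. We describe it using three kinds of configurations.

**Hubs.** A *hub of a core $K$* is a configuration with $E\le2$ and at most one particle outside $K$. It has at most one vacancy in $K$. Every disconnected configuration with $E\le2$ is a hub. Distinct cores share at most $n^2-n$ sites, so equal or adjacent hubs have the same core.

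**Rings.** The *sides* of a frame $R$ are its extreme rows and columns, corners included. Removing them leaves the interior $R^\circ$. A connected configuration with box $R$ and $E\le2$ has at most one gap. It is a hub exactly when some side carries a single particle. We call it a *ring of $R$* if it contains $R^\circ$.

**Pockets.** Using any lattice symmetry, write $R=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$. Let $\zeta$ be a gap-free ring whose left run begins at $(0,2)$ and whose bottom run begins at $(j_0,0)$, with $j_0\ge2$. Suppose that its bottom, right and top sides each carry at least two particles. The *pocket with base $\zeta$* consists of
$$\zeta_j=\big(\zeta\cup\{(0,1)\}\big)\setminus\{(j,1)\},\qquad1\le j<j_0.$$
Each $\zeta_j$ determines $\zeta$, and is neither a hub nor a ring.

**Lemma 5.** *Every edge of $\mathcal V$ joins two hubs of one core, or joins two rings of one frame, or lies on a path $\zeta,\zeta_1,\zeta_2,\dots$ of a pocket. The set $\mathcal V$ contains $O(n^8)$ connected configurations.*

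*Proof.* Consider a jump $x\to y$ from $\eta$ to $\xi$, with $E(\xi)\le2$. We show that it is of a listed type whenever $\eta$ is of one of the three kinds. The first assertion then follows by induction along paths from $\Gamma$.

*(i) If $\eta$ is a hub and $\xi$ is not, then $\eta$ is a ring.* Here $\xi$ is connected, $\eta$ has a particle $z$ outside its core $K$, and $x\in K$, $y\notin K$. If $\eta$ were disconnected, the jump would break at least two bonds and create at most one, giving $E(\xi)\ge3$. So $\eta$ is connected, and its box $R$ is $K$ plus a side, say the left one.

By (3), $y$ lies on that side, and it must be adjacent to $z$. The row of $x$ has a gap in $\xi$, so no column of $\xi$ has one. Suppose $\eta$ had a vacancy $v\in R^\circ$. The only vacancies of $\xi$ in $K$ are $x$ and $v$. So, up to reflection, $x=(1,0)$, $v=(1,1)$ and $z=(0,1)$. Then $z$ is isolated in $\eta$, a contradiction.

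*(ii) Let $\eta$ be a ring, and suppose $\eta,\xi$ are not both hubs.* By (i) applied to the reverse jump, $\xi$ is connected. So it has the same box $R$. If $x$ lies on a side, $\xi$ is a ring.

Otherwise $x\in R^\circ$ and, say, $y$ is on the left side. Every side of $\xi$ then has at least two particles. The site $x$ is a row gap of $\xi$, hence its only gap. Up to reflection, this forces $x=(1,1)$ with $(1,0)$ vacant. The bottom run therefore lies to the right of column $1$. Thus $(0,0)$ is vacant, and $(0,2)$ is occupied because $\xi$ is connected. So $\eta$ is the base of a pocket and $\xi$ is its first element.

*(iii) Let $\eta=\zeta_j$.* We use the following observation.

> $(*)$ If a jump does not raise $E$, then either $x$ has at most one occupied neighbour, or $y$ is a gap of length one.

Indeed, if $x$ has at least two occupied neighbours, then $y$ has at least three, counting $x$.

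The only gap of $\zeta_j$ is $(j,1)$, and a particle entering it makes two bonds. The particle at $(j,2)$ has three bonds, so it cannot enter. If $j+1=j_0$, the particle at $(j+1,1)$ also has three bonds. (When $j_0=a-2$, this uses that the bottom and right runs have length at least two.) The remaining jumps into the gap move along the pocket.

The only particle that can have fewer than two bonds is $(0,1)$, when $j=1$. Its only allowed jump leads back to $\zeta$. This proves the first assertion.

*Counting.* A gap-free ring is given by eight endpoints subject to one linear relation, so there are $O(n^7)$. Hence there are $O(n^8)$ pocket configurations. There are $O(n^3)$ connected hubs.

A ring with a gap has ten endpoints. Suppose the gap and both adjoining runs have length at least two. Then the ring is not a hub, and each of its particles has at least two bonds. By $(*)$ it has no neighbour in $\{E\le2\}$, so it is not in $\mathcal V$. Every other ring with a gap satisfies a second linear relation, which leaves $O(n^8)$ choices. ∎

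### Shapes

Let $K\subset R$, and let $I=R\setminus K$ be the added side. Consider a gap-free ring of $R$ with $m\le n/4$ particles on $I$. Its vacancies in $K$ form a *shape*, consisting of:

- at each of the two corners of $K$ next to $I$, a possibly empty segment perpendicular to $I$;
- at each of the other two corners, a possibly empty *hook*, the union of a horizontal and a vertical segment starting at the corner.

The size of the shape is $m$ if $K$ is a square and $m-1$ if $K$ is an oblong.

There are $j$ hooks of size $j\ge1$. So the shapes in which a prescribed one of the two segments is empty have generating function
$$\frac1{1-z}\Big(1+\frac z{(1-z)^2}\Big)^2=\sum_{m\ge0}B_mz^m.\tag{4}$$
For given $m$ there are thus exactly $B^K_m$ such shapes.

## 4. The lower bound

**Proposition 6.** *For every $\varepsilon>0$, if $n$ and $\beta$ are large enough, then $\psi(k)\ge(1-\varepsilon)q^2\Psi(k)/n$ for all $L>2n$ and all $k$.*

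*Proof.* Fix a $k$-wave $f$. Put $\mathcal E=q^{-2}\mathcal D(f)$ and $\Delta=\sqrt{n\mathcal E}$. We extract from $f$ a wave $g$ on cores and frames.

A *slide* $\gamma$ joins two gap-free rings of one frame that differ by translating the run on one side by one step along that side. Its length $|\gamma|\le n+2$ is the length of the run. Moving the particles one at a time, front first, realizes it as a path of $|\gamma|$ edges in $\{E\le2\}$. An intermediate configuration determines the slide, so different slides use different edges. By Cauchy–Schwarz,
$$\sum_\gamma\frac{|\nabla f(\gamma)|^2}{|\gamma|}\le\mathcal E,\tag{5}$$
where the sum is over the slides of four representative frames.

Consequently, given $N$ disjoint paths of slides in one frame, each of total length at most $\Lambda$,
$$\frac1N\sum_{\text{paths}}|f(\text{end})-f(\text{start})|\le\sqrt{\Lambda\mathcal E/N}.\tag{6}$$

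**Step 1: the bulk of a frame.** Let $H=|R|-n^2\in\{n,n-2\}$. Label the sides $I_1,\dots,I_4$ cyclically, and note that $H\le|I_i|\le H+4$.

For $v\in\mathbb Z_{\ge0}^4$ with $\sum v_i=H-4$, consider the gap-free rings with all four corners vacant and $v_i$ further vacancies on $I_i$. The run on $I_i$ has length $m_i=|I_i|-2-v_i\ge2$. It has $v_i+1$ positions, independently of the other runs. Let $\bar f(v)$ be the mean of $f$ over these rings.

Call $v$ *$t$-regular* if $v_i\ge t$ and $\min(v_i,m_i)\le12t$ for all $i$. Suppose $v,v'$ are $t$-regular and differ only on two adjacent sides, by at most $3t$. We claim that
$$|\bar f(v)-\bar f(v')|\le C\Delta/\sqrt t.\tag{7}$$

Freeze the runs on the other two sides; there are at least $t^2$ choices. For each choice, any ring of type $v$ is joined to any ring of type $v'$ as follows. Slide the two free runs until both are adjacent to their common corner. Slide one of them into the corner, then slide the run of the other side out of it. This transfers one particle between the sides. Repeat as needed, and then slide the two runs to their final positions.

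The total length is at most $Cnt$, and different frozen choices give disjoint paths. Apply (6), taking for each choice the pair of endpoints on which $f$ differs most. This proves (7).

Let $t_*=\lfloor(H-4)/4\rfloor$. For $1\le t\le t_*$, let $v^i(t)$ have $i$th coordinate $H-4-3t$ and all other coordinates $t$.

If $t\le t'\le\min(2t,t_*)$, we pass from $v^1(t)$ to $v^1(t')$ in three steps covered by (7). Move $2(t'-t)$ vacancies from $I_1$ to $I_2$, then $t'-t$ from $I_2$ to $I_3$, then $t'-t$ from $I_1$ to $I_4$. Throughout, $v_1\ge t'$, $m_1\le3t'+6$, and the other coordinates lie in $[t,3t]$. The same applies to each $v^i$. The vectors $v^i(t_*)$ and $v^{i+1}(t_*)$ are also covered by (7).

Set $g_R=\bar f(v^1(t_*))$. Summing over dyadic scales gives
$$|\bar f(v^i(t))-g_R|\le C\Delta/\sqrt t\qquad(1\le t\le t_*,\ 1\le i\le4).\tag{8}$$

**Step 2: a short run.** From now on $t$ is fixed. Fix a core $K\subset R$, its side $I=I_i=R\setminus K$, and a corner $o$ of $I$. Let $m_*=3t+2+|I|-H$ be the length of the run on $I$ in the rings of type $v^i(t)$.

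For $m\le m_*$ and $1\le d\le\sqrt n$, let $[m,d,\omega]$ be the ring with shape $\omega$ whose run on $I$ has length $m$ and begins at distance $d$ from $o$.

For given $m$ and $d$, all shapes are connected by slides on the other three sides. To see this, take $I$ to be the right side.

- If the top-left hook is nonempty, slide the left run up until this hook lies in the top row. Then slide the top run left. The top-right segment grows by one.
- If only the bottom-left hook is nonempty, slide the bottom run left until this hook lies in the left column. Then slide the left run down. The top-left hook becomes nonempty.
- If both hooks are empty and the bottom-right segment is not, slide the bottom run right. The bottom-left hook becomes nonempty.

Eventually all vacancies of $K$ lie in the top-right segment.

Let $\omega,\omega'$ differ by one slide. That slide is available at each of the $\lfloor\sqrt n\rfloor$ values of $d$. By (6), for some $d$ it changes $f$ by at most $Cn^{-1/4}\Delta$. Moving the short run from $1$ to $d$ has length at most $m\sqrt n$, so it changes $f$ by $O_t(n^{-1/4}\Delta)$. There are $O_t(1)$ shapes. Hence there are numbers $y_m$ such that
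$$f([m,1,\omega])=y_m+O_t(n^{-1/4}\Delta)\quad\text{for all }\omega.\tag{9}$$

**Step 3: growing the run.** Let $m<m_*$. By (4), there are $B_m^K$ shapes whose segment next to $o$ is empty. For each of them, start at $[m,1,\omega]$ and slide the run perpendicular to $I$ into $o$. A second slide, of length $m+1$, moves the run on $I$ out of $o$ and reaches some $[m+1,1,\omega']$. By (9), the first slide changes $f$ by $y_{m+1}-y_m+O_t(n^{-1/4}\Delta)$.

Let $\mathcal E_{K,R,o}$ be the contribution of all these first slides to (5). The Cauchy–Schwarz and Minkowski inequalities give
$$|y_{m_*}-y_1|\le\Big(S_K\sum_{m<m_*}B^K_m|y_{m+1}-y_m|^2\Big)^{1/2}\le\sqrt{S_K(n+2)\mathcal E_{K,R,o}}+O_t(n^{-1/4}\Delta).\tag{10}$$
The 24 triples $(K,R,o)$ use disjoint sets of first slides, since such a slide determines both the short side and the corner. Hence $\sum\mathcal E_{K,R,o}\le\mathcal E$.

**Step 4: the two ends.** In the rings of type $v^i(t)$, freeze the three long runs, in $(t+1)^3$ ways, and slide the short run to $d=1$. These paths have length at most $Cnt$. By (6) and (9),
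$$|y_{m_*}-\bar f(v^i(t))|\le C\Delta/t+O_t(n^{-1/4}\Delta).\tag{11}$$

If $K$ is a square, put $g_K=f(K)$. Two jumps of a corner particle lead from $K$ to some $[1,1,\omega]$ within $\{E\le2\}$.

If $K$ is an oblong, put $g_K=f(K\cup\{z\})$ for an adjacent site $z$, chosen consistently with translations. This particle can travel around $K$ using $O(n)$ edges of conductance $q$ and at most eight of conductance $q^2$.

In both cases,
$$|g_K-y_1|\le C\sqrt q\,\Delta+O_t(n^{-1/4}\Delta).\tag{12}$$

Combine (8) and (10)–(12), divide by $\sqrt{S_K}$, and take the Euclidean norm over the 24 triples. Each pair $K\subset R$ occurs twice, so Lemma 3 gives
$$\sqrt{\Psi(k)}\le\sqrt{\mathcal N(g)}\le\big(1+Ct^{-1/2}+C\sqrt q+C_tn^{-1/4}\big)\Delta.$$
Take $f=h_k$, choose $t$ large, and then take $n$ and $\beta$ large. ∎

The paths in this proof join a square to an oblong with an attached particle within $\{E\le2\}$. An isolated particle moves freely. Therefore **every disconnected configuration with $E\le2$ belongs to $\mathcal V$.**

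## 5. A matching test function

Let $\mathcal D_{\mathcal V}$ be the part of $\mathcal D$ coming from the edges of $\mathcal V$.

**Proposition 7.** *There are $k$-waves $F$ on $\mathcal V$ such that, uniformly in $k$ as $n\to\infty$,*
$$\mathcal D_{\mathcal V}(F)\le(1+o(1))\,q^2\Psi(k)/n,\qquad|F-e^{ik\cdot\phi}|\le C|k|.$$
*Moreover, $F=e^{ik\cdot\phi}$ on the disconnected hubs of square cores.*

*Proof.* Let $g$ be the minimizer in Lemma 3. Put $M=\lfloor\sqrt n\rfloor$, $D=n-M-5$ and $S_{K,M}=\sum_{m=1}^M1/B^K_m$. Let $G_K$ equal $0$ on $[0,1]$ and $1$ on $[M+1,\infty)$, and let it be affine with slope $1/(B^K_mS_{K,M})$ on $[m,m+1]$ for $1\le m\le M$.

Consider a ring $\eta$ of $R$ and a side $I=R\setminus K$. For each corner $o$ of $I$, let $\rho_o$ be the length of the run through $o$ perpendicular to $I$, with $\rho_o=0$ if $o$ is vacant. Define a smoothed count of the particles on $I$ by
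$$\mu_I(\eta)=\#\{\text{non-corner particles on }I\}+\sum_o\min\Big\{1,\frac{(\rho_o-1)_+}D\Big\}.$$
Then $|\eta\cap I|-2\le\mu_I\le|\eta\cap I|$. On rings of $R$ set
$$F(\eta)=g_R+\sum_{K\subset R}\big(1-G_K(\mu_{R\setminus K}(\eta))\big)(g_K-g_R).$$
At most one side can have $M+3$ or fewer particles, so at most one term of the sum is nonzero.

On hubs of $K$ set $F=g_K$. This agrees with the formula on hubs that are rings. On a pocket, let $F$ equal its value at the base. All the claims except the energy bound now follow from Lemma 3.

By Lemma 5, $F$ can change only across an edge between two rings that are not both hubs. On such an edge, $\mu_I$ must change for a side $I$ that has at most $M+3$ particles at both ends.

A jump along $I$ does not change $\mu_I$. This is clear unless the particle enters or leaves a corner $o$. Say it enters. Since $I$ has at least two particles, the resulting ring has its gap on $I$. The perpendicular side is then a single run through $o$, of length at least $n-1-(M+3)=D+1$. So $o$ contributes exactly $1$.

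The only remaining possibility is that some $\rho_o$ changes between $\rho$ and $\rho+1$, where $1\le\rho\le D$. This happens when a particle fills a gap of length one at distance $\rho$ from $o$. Before the jump this is the only gap, so $I$ carries one run, starting at $o$. Let its length be $m+1$. Then $\mu_I$ changes by $1/D$ within $[m,m+1]$, so only $1\le m\le M$ matters.

Apart from the gap, the vacancies in $K$ form one of the $B^K_m$ shapes counted in (4). This shape and $(o,m,\rho)$ determine the edge, which has conductance $q^2$. Hence
$$\mathcal D_{\mathcal V}(F)\le q^2\sum_{K\subset R}\sum_{m=1}^M\frac{2DB^K_m\,|g_K-g_R|^2}{(DB^K_mS_{K,M})^2}=\frac{q^2}D\sum_{K\subset R}\frac{2|g_K-g_R|^2}{S_{K,M}}.$$
Since $D\sim n$ and $S_{K,M}\to S_K$, the bound follows. ∎

## 6. Configurations of higher energy

**Proposition 8.** *Assume (A) or (B), with $n\to\infty$ or $n\ge n_0$ fixed. There is a translation-invariant set $\mathcal A\supset\mathcal V$, on which $E$ is bounded by a constant, such that*
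$$w(\mathcal A\setminus\Gamma)\to0,\qquad\mathcal D(1_{\mathcal A})=o\big(q^2/(n\ell^2)\big).\tag{13}$$
*Let $F$ be a $k$-wave on $\mathcal V$ with $|F-e^{ik\cdot\phi}|\le C|k|$. Suppose $F=e^{ik\cdot\phi}$ on those hubs of square cores that have a particle at distance at least $\beta$ from the core. Extend $F$ to a wave $f$ by setting $f=e^{ik\cdot\phi}$ on $\mathcal A\setminus\mathcal V$ and $f=0$ off $\mathcal A$. Then, uniformly in $k$,*
$$\mathcal D(f)\le\mathcal D_{\mathcal V}(F)+o(q^2/n)\,(|k|^2+\ell^{-2}).\tag{14}$$

*Proof.* Distances are graph distances. Under either hypothesis, $n^9q\to0$ and $nLq\to0$.

Let $\mathcal V'$ consist of the configurations formed by a square core minus a non-corner boundary site, together with a particle at distance at least $3$ from the core. They have $E=3$, and there are $O(nL^2)$ of them.

By Lemma 5, the boundary of a configuration in $\mathcal V\cup\mathcal V'$ is locally that of a half-plane except at $O(1)$ places. So all but $O(1)$ of its $O(n)$ possible jumps raise $E$ by $3$. This has two consequences.

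1. The edges from such a configuration to $\{E\ge3\}$ have total conductance $O(q^3)$, or $O(nq^3)$ if it is a square.
2. If it has a particle at distance at least $4$ from the core, its edges leaving $\mathcal V\cup\mathcal V'$ have total conductance $O(q^4)$. Indeed, such a jump either isolates a second particle or moves the vacancy into the interior of the core. Both give $E\ge4$.

We first reduce (14) to (13) and one further estimate. Since $f$ is bounded, the edges leaving $\mathcal A$ contribute at most $C\mathcal D(1_{\mathcal A})$. On edges inside $\mathcal A$ we have $|\nabla f|\le C|k|$. If such an edge is not an edge of $\mathcal V$ and $\nabla f\neq0$, then either it has an end in $\mathcal V$ at which $F\ne e^{ik\cdot\phi}$, or $\nabla\phi\ne0$.

By Lemma 5, consequence 1, and consequence 2 applied to oblong cores, the edges of the first kind have total conductance
$$O\big((n^8+\beta^2)q^3+L^2q^4\big)=o(q^2/n).$$
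So it suffices to prove (13) and the following statement:
$$\text{the edges in }\mathcal A\text{, not in }\mathcal V\text{, with }\nabla\phi\ne0\text{ have total conductance }o(q^2/n).\tag{15}$$

**Case (A).** Take $\mathcal A=\mathcal V\cup\mathcal V'$. Consider an edge of $\mathcal A$ with an end in $\mathcal V'$. The outside particle is isolated at both ends, and the remaining particles are connected. By (3), $\nabla\phi=0$, so (15) holds. The preceding bounds give
$$\mathcal D(1_{\mathcal A})\le C(n^8q^3+nL^2q^4),\qquad w(\mathcal A\setminus\Gamma)\le C(n^8q+nL^2q^2).$$
These imply (13) under (A).

**Case (B).** Choose $\delta\in(0,1)$ such that eventually
$$L\le q^{-(1-\delta)},\qquad e^{2\pi\sqrt{2n/3}}\le q^{-(1-\delta)}.$$
Take $\mathcal A=\{E\le J\}$ with $J=\lceil5/\delta\rceil$. Constants may now depend on $J$. Note that $n^C=q^{-o(1)}$.

We count the possible largest clusters $P$, with $p(P)=2n+i$, of configurations with $E\le J+3$. The box and the at most $i$ gaps can be chosen in at most $n^C$ ways. By Lemma 4 the box has at most $V=in+C$ sites outside $P$.

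For each corner of the box, consider the sites of the box whose closed quadrant towards that corner misses $P$. They form a Young diagram. The four diagrams are disjoint, because $P$ meets every line of its box.

Every site of the box outside $P$ lies in a gap or in a diagram. Indeed, if it is in no gap, then a horizontal ray and a vertical ray from it miss $P$. Since $P$ is connected and meets the row of the site, the quadrant between these rays misses $P$ too.

So $P$ is determined by its box, its gaps, and four partitions of total size at most $V$. The number of such quadruples of partitions is at most
$$\inf_{s>0}e^{sV}\prod_{j\ge1}(1-e^{-sj})^{-4}\le\inf_{s>0}e^{sV+2\pi^2/(3s)}=e^{2\pi\sqrt{2V/3}}.$$
As $\sqrt i\le i$, there are at most $n^Cq^{-(1-\delta)i}$ choices of $P$.

Each other cluster has $O(1)$ forms and $O(L^2)$ positions. Since $i+2\nu\le E$,
$$\#\{E=j\}\le n^Cq^{-(1-\delta)j}\qquad(j\le J+3).$$
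Thus $w(\mathcal A\setminus\Gamma)\le n^Cq^\delta$ and $\mathcal D(1_{\mathcal A})\le n^Cq^{\delta J}\le n^Cq^5$. Since $\ell\le1/q$, this proves (13).

Call a configuration *pinned* if another cluster lies within distance $2$ of $P$. That cluster has only $O(n^2)$ positions. So there are at most $n^Cq^{-(1-\delta)(j-2)}$ pinned configurations with $E=j$, and none with $E<2$.

If neither end of an edge is pinned, the two largest clusters either coincide or differ by the jump. By (3), $\nabla\phi=0$. Hence every edge in (15) has a pinned end. It also has an end with $E\ge3$, because disconnected configurations with $E\le2$ lie in $\mathcal V$. The total conductance in (15) is therefore at most
$$n^C\sum_{j=2}^Jq^{\max(3,j)-(1-\delta)(j-2)}\le n^{C'}q^{2+\delta}=o(q^2/n).\qquad∎$$

## 7. Proof of Theorem 1

Let $f_k$ be the extension, given by Proposition 8, of the wave in Proposition 7. By (2) and Propositions 6–8, uniformly in $k$,
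$$(1-o(1))\Psi(k)\le nq^{-2}\psi(k)\le nq^{-2}\mathcal D(f_k)\le(1+o(1))\Psi(k)+o(\ell^{-2}).\tag{16}$$

**Part (a).** By (16), $nq^{-2}\psi-\Psi\to0$ uniformly. Fourier inversion gives
$$r(x)=-\frac1{|\mathbb T|}\sum_k\psi(k)\cos(k\cdot x)\quad(x\ne0),\qquad\sum_xr(x)=\frac1{|\mathbb T|}\sum_k\psi(k).$$
These are Riemann sums. So $nq^{-2}r(x)\to r_\infty(x)$, and $nq^{-2}\sum_xr(x)$ tends to the mean of $\Psi$.

Since $\Psi$ is analytic and periodic, $r_\infty$ decays exponentially. Since $\Psi(0)=0$, the mean of $\Psi$ equals $\sum_{x\ne0}r_\infty(x)$. Scheffé's lemma gives (a).

For the other parts let $\ell\to\infty$ and put $T=\ell^2\tau$. We use only (13), the relation $\tau\asymp nq^{-2}$, and the following consequences of (16) and Proposition 7. Uniformly for $|k|\le4\pi/\ell$,
$$T\psi(k)=\tfrac14\ell^2|k|^2+o(1),\qquad T\mathcal D(f_k-h_k)\to0,\qquad\sup_{\mathcal A}|f_k-e^{ik\cdot\phi}|\to0.\tag{17}$$
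The identity $2(1-\cos a)^2=4(1-\cos a)-(1-\cos2a)$ then gives, uniformly for $|k|\le2\pi/\ell$,
$$T\sum_xr(x)(1-\cos k\cdot x)^2=\tfrac12T\big(4\psi(k)-\psi(2k)\big)\to0.\tag{18}$$

**Part (c).** Take $\ell=L$ and $k=\frac{2\pi}{2L+1}e_1$. For $|a|\le\pi$ we have $0\le a^2/2-(1-\cos a)\le C(1-\cos a)^2$. By (17) and (18), $\tau\sum_xx_1^2r(x)\to1/2$. By symmetry, $\tau/\theta_\beta\to1$.

**Part (b): the trace.** Let $N=\lfloor(2L+1)/\ell\rfloor$ and $k^j=\frac{2\pi j}{2L+1}e_1$. Then $\pi\le\ell|k^N|\le2\pi$. We use the elementary inequality
$$\frac1N\sum_{j=1}^N(1-\cos ja)\ge c\min(1,N^2a^2)\qquad(|a|\le\pi).$$
Average (18) over $k^1,\dots,k^N$, and use Jensen's inequality and symmetry. This gives
$$T\sum_xr(x)\min(1,|x/\ell|^4)\to0.$$
So there are $\varepsilon_\beta\to0$ with $T\sum_{|x|>\varepsilon_\beta\ell}r(x)\to0$. With probability tending to one, no such jump occurs in a bounded interval of rescaled time.

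Delete these jumps from $X(tT)/\ell$. What remains is a martingale with independent increments and jumps at most $\varepsilon_\beta$. By (17) at $k^N$, Taylor expansion and lattice symmetry, its covariance per unit time is
$$\frac T{\ell^2}\sum_{|x|\le\varepsilon_\beta\ell}x_ix_jr(x)\to\tfrac12\delta_{ij}.$$
Martingales with uniformly vanishing jumps whose predictable covariations converge to $\frac t2\mathrm{Id}$ converge to the corresponding Brownian motion [3, Theorem 7.1.4]. This proves the assertion for $X$.

**Part (b): the centre of mass.** Let $A_t$ be the time spent in $\Gamma$ up to time $t$. Index the excursions from $\Gamma$ by this clock, and translate each to start from $\eta^0$. They form a Poisson process with intensity
$$\mathsf N=\sum_\xi\mathsf c(\{\eta^0,\xi\})\,\mathbf P_\xi,$$
where $\mathbf P_\xi$ is the law of the chain started at $\xi$ and stopped on $\Gamma$.

We use two standard facts about finite reversible chains. For a translation-invariant set $\mathcal B$ disjoint from $\Gamma$, the occupation formula gives $\mathsf N(\text{time spent in }\mathcal B)=w(\mathcal B)$. If $u$ vanishes on $\Gamma$ and $|u|$ is translation invariant, the Dirichlet principle for the capacity gives
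$$\mathsf N(\sup|u|\ge\varepsilon)\le\varepsilon^{-2}\mathcal D(u),\tag{19}$$
where the supremum is along the excursion.

Fix $t_0$. Since $A_t\le t$, every excursion begun before real time $t_0T$ has index at most $t_0T$. Apply (19) to $u=1-1_{\mathcal A}$. By (13), with probability tending to one, none of these excursions leaves $\mathcal A$. Their expected total time in $\mathcal A\setminus\Gamma$ is at most $t_0Tw(\mathcal A\setminus\Gamma)=o(T)$. Hence
$$T^{-1}\sup_{t\le t_0T}(t-A_t)\to0\quad\text{in probability.}\tag{20}$$

Take $k=k^N$ and a small $\varepsilon>0$. By (17) and (19), $T\,\mathsf N(\sup|f_k-h_k|\ge\varepsilon)\to0$. Along an excursion $h_k$ is a bounded martingale, so Doob's inequality and (18) give
$$T\,\mathsf N(\sup|h_k-1|\ge\varepsilon)\le\varepsilon^{-4}T\sum_xr(x)|e^{ik\cdot x}-1|^4\to0.$$
Thus, with probability tending to one, $|e^{ik\cdot\phi}-1|\le3\varepsilon$ throughout all the translated excursions. The same holds in direction $e_2$.

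On $\mathcal A$ the jumps of $k\cdot\phi$ are $O(1/\ell)$, so its lift cannot reach another multiple of $2\pi$. The lifted $\phi$ therefore moves by at most $C\varepsilon\ell$ during each excursion. For small $\varepsilon$ this is less than $L$, so its total increment over an excursion equals the corresponding jump of $X$. Consequently
$$\ell^{-1}\sup_{t\le t_0T}|Z_t-X(A_t)|\to0\quad\text{in probability.}$$
Together with (20) and the convergence of $X$ to a continuous limit, this proves (b). ∎

## 8. Proof of Theorem 2

Now $n$ is fixed and constants may depend on it. By Section 7, it suffices to establish (17) for some $\tau\asymp q^{-2}$. Define
$$Q(k)=\min_u\frac1{|\mathbb T|}\sum_{e\subset\mathcal V}\mathsf c(e)\,|k\cdot\nabla\phi(e)+\nabla u(e)|^2,$$
where $u$ ranges over translation-invariant functions on $\mathcal V$ that vanish on $\Gamma$. This is a quadratic form invariant under lattice symmetries, so $Q(k)=\lambda|k|^2$.

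By (3), an edge of $\mathcal V$ with $\nabla\phi\ne0$ joins a connected configuration to a disconnected one. There are $O(1)$ such edges, each of conductance $q^2$. Taking $u=0$ gives $\lambda\le Cq^2$.

The ends of these edges are joined to $\Gamma$ by paths of bounded length in $\mathcal V$. Indeed, there are boundedly many connected configurations, and any journey of the isolated particle can be rerouted within distance $3$ of the core.

Let $|k|\le4\pi/\ell$ and $F=e^{ik\cdot\phi}(1+iu)$. If $|u|\le C/\ell$ at the ends of these edges, Taylor expansion gives, on every edge of $\mathcal V$,
$$|\nabla F|=|k\cdot\nabla\phi+\nabla u|+O(\ell^{-2})1_{\{\nabla\phi\ne0\}}.\tag{21}$$

*Upper bound.* Let $u$ be the minimizer. Every edge of $\mathcal V$ has conductance at least $q^2$, so $|\nabla u|\le C|k|$ on each edge. The bounded paths give $|u|\le C|k|$ at the ends of the edges with $\nabla\phi\ne0$. By the maximum principle, this bound holds everywhere.

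On disconnected configurations, multiply $u$ by
$$\chi=\min\Big\{1,\frac{(\log(\beta/d))_+}{\log(\beta/2)}\Big\},$$
where $d$ is the distance from the isolated particle to the core. This affects only edges between disconnected configurations, on which $\nabla\phi=0$. On those edges $|\nabla(\chi u)|\le|\nabla u|+C|k||\nabla\chi|$, and $\sum|\nabla\chi|^2\le C/\log\beta$.

By (21), the resulting wave $F$ satisfies $\mathcal D_{\mathcal V}(F)\le Q(k)+o(q^2\ell^{-2})$. It meets the hypotheses of Proposition 8, so its extension $f_k$ satisfies
$$\psi(k)\le\mathcal D(f_k)\le Q(k)+o(q^2\ell^{-2}).$$

*Lower bound.* Write $h_k=e^{ik\cdot\phi}(1+iu)$ on $\mathcal V$. Since $\mathcal D(h_k)\le Cq^2\ell^{-2}$, the bounded paths give $|u|\le C/\ell$ at the ends of the edges with $\nabla\phi\neq0$. So (21) yields $\psi(k)\ge Q(k)-o(q^2\ell^{-2})$.

Finally, apply Proposition 6 with $\varepsilon=1/2$ and $|k|\asymp1/\ell$. Together with the upper bound, it gives $\lambda\ge cq^2$. Hence (17) holds with $\tau=1/(4\lambda)\asymp e^{2\beta}$. ∎
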